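\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\def\ep{\varepsilon}
\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\cQ{\mathcal{Q}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\cI{\mathcal{I}}
\def\gM{\gamma_{\mathcal M}}
\def\gI{\gamma_{\mathcal I}}
\def\gW{\gamma_{\mathrm{wk}}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Optimal Bounds for Multilinear Fractional Operators]{Optimal Weighted Bounds for Multilinear Fractional Operators in the Full Range of Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal power of the $A_{\vec P,q}$ constant in the strong type bounds for the multilinear fractional maximal operator and fractional integral, and in the weak type bound for the latter, for all $0<\alpha<mn$, $1\le p_i\le\infty$ and $0<q<\infty$. The method also gives the optimal weak type power for multilinear Calder\'on--Zygmund operators.
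\end{abstract}
\maketitle

\section{Introduction and Main Results}

For $0<\alpha<mn$ and $\vec f=(f_1,\dots,f_m)$, consider the operators
\[
 \cM_\alpha(\vec f)(x)=\sup_{Q\ni x}|Q|^{\frac\alpha n-m}\prod_{i=1}^m\int_Q|f_i|
\]
and
\[
 \cI_\alpha(\vec f)(x)=\int_{\bbR^{mn}}\frac{f_1(y_1)\cdots f_m(y_m)}{(|x-y_1|+\cdots+|x-y_m|)^{mn-\alpha}}\,d\vec y,
\]
where $Q$ runs over the cubes of $\bbR^n$. Throughout the paper, $\eta=\alpha/n$ and
\begin{equation}\label{eq:range}
 1\le p_1,\dots,p_m\le\infty,\qquad 0<q<\infty,\qquad
 \frac1p:=\sum_{i=1}^m\frac1{p_i}=\frac1q+\eta .
\end{equation}
Given weights $w_1,\dots,w_m$, positive and finite almost everywhere, put $u=(w_1\cdots w_m)^q$. The class $A_{\vec P,q}$ consists of those $\vec w$ for which
\[
 [\vec w]_{A_{\vec P,q}}=\sup_Q\Big(\frac1{|Q|}\int_Qu\Big)\prod_{i=1}^m\Big(\frac1{|Q|}\int_Qw_i^{-p_i'}\Big)^{q/p_i'}<\infty .
\]
If $p_i=1$, the $i$th factor is $(\essinf_Qw_i)^{-q}$. These weights govern the boundedness of both operators; see Muckenhoupt and Wheeden \cite{MW} for $m=1$, and Moen \cite{M} and Chen and Xue \cite{CX} for general $m$.

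The best powers of the weight constant for $m=1$ are due to Lacey, Moen, P\'erez and Torres \cite{LMPT}. They are $(1-\eta)p'/q$ for the maximal operator, $(1-\eta)\max\{1,p'/q\}$ for the integral, and $1-\eta$ for the weak type norm of the integral.

Li, Moen and Sun \cite{LMS} studied the multilinear problem for $0<\alpha<n$ and $1<p_i<\infty$. For $\cM_\alpha$ they obtained the optimal power $(1-\eta)\max_ip_i'/q$, provided that the largest of $p_1',\dots,p_m'$, multiplied by $1-\eta$, still dominates the others. For $\cI_\alpha$ they obtained $(1-\eta)\max_i\{1,p_i'/q\}$ under the same condition on the list $q,p_1',\dots,p_m'$. Mei, Xue and Lan \cite{MXL} showed that for $0<\alpha<mn$ the best power for $\cM_\alpha$ lies between
\begin{equation}\label{eq:MXL}
 \frac{m-\eta}{q(m-1/p)}\qquad\text{and}\qquad\Big(1-\frac\eta m\Big)\max_i\frac{p_i'}q,
\end{equation}
which settles the case $p_1=\dots=p_m$. Further quantitative estimates for multilinear fractional maximal operators, sparse operators and sparse forms are given by Zorin-Kranich \cite{ZK}, Cen and Song \cite{CS} and Cen \cite{C}. To our knowledge, the optimal powers for general exponents have not been identified.

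We determine them in the whole range \eqref{eq:range}. Let $N=\{0,1,\dots,m\}$,
\[
 \theta_0=\frac1q,\qquad\theta_i=\frac1{p_i'}\quad(1\le i\le m),
\]
and for $J\subseteq N$ set
\[
 \theta(J)=\sum_{i\in J}\theta_i,\qquad \rho(J)=\frac{|J|-\eta}{\theta(J)} .
\]
When $\theta(J)=0$, we let $\rho(J)=\infty$ if $|J|>\eta$ and $\rho(J)=0$ otherwise. Define
\[
 \gM=\max_{J\subseteq N\setminus\{0\}}\rho(J),\qquad
 \gW=\max_{0\in J\subsetneq N}\rho(J),\qquad
 \gI=\max_{J\subsetneq N}\rho(J).
\]
Thus $\gI=\max\{\gM,\gW\}$. The number $\gW$ is always finite. The other two are finite exactly when
\begin{equation}\label{eq:ones}
 \#\{i:p_i=1\}\le\alpha/n,
\end{equation}
and in particular when all $p_i>1$. Below, an estimate is called \emph{sharp} if the operator norm is comparable to the stated bound along a family of weights with $[\vec w]_{A_{\vec P,q}}\to\infty$.

\begin{Theorem}\label{thm:1}
Let $0<\alpha<mn$ and assume \eqref{eq:range} and \eqref{eq:ones}. For $\vec w\in A_{\vec P,q}$ we have the sharp estimate
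\[
 \|\cM_\alpha(\vec f)\|_{L^q(u)}\le C_{m,n,\vec P,q}[\vec w]_{A_{\vec P,q}}^{\gM/q}\prod_{i=1}^m\|f_iw_i\|_{L^{p_i}} .
\]
If \eqref{eq:ones} fails, there is no strong type bound even for $w_1=\dots=w_m=1$.
\end{Theorem}

For the integral, the index $0$ plays the same role as the others, but the full set $N$ is excluded.

\begin{Theorem}\label{thm:2}
Let $0<\alpha<mn$ and assume \eqref{eq:range} and \eqref{eq:ones}. For $\vec w\in A_{\vec P,q}$ we have the sharp estimate
\[
 \|\cI_\alpha(\vec f)\|_{L^q(u)}\le C_{m,n,\vec P,q}[\vec w]_{A_{\vec P,q}}^{\gI/q}\prod_{i=1}^m\|f_iw_i\|_{L^{p_i}} .
\]
Condition \eqref{eq:ones} is again necessary.
\end{Theorem}

The unweighted endpoint theory of $\cI_\alpha$ is known; see Komori-Furuya \cite{KF}. For $m=2$ and $p_1,p_2>1$, our exponents are
\begin{align*}
 \gM&=\max\Big\{(1-\eta)p_1',\ (1-\eta)p_2',\ \frac{2-\eta}{1/p_1'+1/p_2'}\Big\},\\
 \gW&=\max\Big\{(1-\eta)q,\ \frac{2-\eta}{1/q+1/p_1'},\ \frac{2-\eta}{1/q+1/p_2'}\Big\}.
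\end{align*}

Adjoining an index $i$ to $J$ moves $\rho(J)$ towards $1/\theta_i$. Hence, for $m\ge2$, the conditions of \cite{LMS} say precisely that the maximum is attained at a singleton, and the powers found there are too small whenever those conditions fail. For instance, if $m=2$, $p_1=p_2=q=2$ and $\alpha=n/2$, the optimal power for $\cI_\alpha$ is $3/4$ rather than $1/2$. The lower bound in \eqref{eq:MXL} comes from $J=N\setminus\{0\}$, and the upper bound there is optimal only if all $p_i$ coincide.

The weak type estimate requires no restriction on the exponents.

\begin{Theorem}\label{thm:3}
Let $0<\alpha<mn$ and assume \eqref{eq:range}. For $\vec w\in A_{\vec P,q}$ we have the sharp estimate
\[
 \|\cI_\alpha(\vec f)\|_{L^{q,\infty}(u)}\le C_{m,n,\vec P,q}[\vec w]_{A_{\vec P,q}}^{\gW/q}\prod_{i=1}^m\|f_iw_i\|_{L^{p_i}} .
\]
\end{Theorem}

The proof also applies when $\alpha=0$. The optimal strong type power for multilinear Calder\'on--Zygmund operators is $\max_i\{1,p_i'/p\}$; see \cite{LMS0,CR,LN}. For the weak type, Nieraeth, Stockdale and Sweeting \cite{NSS} obtained the power $1+1/p$ and asked whether their bounds are sharp for $m>1$. See also Zheng \cite{Zh} and Remark~\ref{rem:conflict} below.

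\begin{Theorem}\label{thm:4}
Assume \eqref{eq:range} with $\alpha=0$, so that $q=p$. Let $T$ be an $m$-linear Calder\'on--Zygmund operator and $\vec w\in A_{\vec P,p}$. If $\vec P\ne(1,\dots,1)$, then for bounded, compactly supported $f_i$,
\[
 \|T(\vec f)\|_{L^{p,\infty}(u)}\le C_{T,m,n,\vec P}[\vec w]_{A_{\vec P,p}}^{\gW/p}\prod_{i=1}^m\|f_iw_i\|_{L^{p_i}},
\]
and this is sharp for the multilinear Riesz transforms. If $\vec P=(1,\dots,1)$, then $\gW=1$, the estimate holds with the extra factor $1+\log[\vec w]_{A_{\vec P,p}}$, and the power cannot be lowered.
\end{Theorem}

When all $p_i$ are finite, $\gW/p<1+1/p$. For $m=1$ the endpoint bound is that of \cite{LOP}, and the logarithm is necessary \cite{LNO}. We do not decide whether it is necessary for $m\ge2$.

Our starting point is the use of H\"older's inequality on the disjoint parts of sparse cubes, as in \cite{LMS}. We also use several known devices: freezing the local weight characteristic \cite{LPR}, parallel stopping cubes combined with Kolmogorov's inequality \cite{H,ZK,NSS}, a good-$\lambda$ type localization (compare \cite{NSS}), and sorting cubes by the size of their coefficients \cite{DLR}. The optimal powers come from two further steps. One is the choice of H\"older exponents in Lemma~\ref{lm:holder}. The other is the observation, in Section~\ref{sec:weak}, that after localization the coefficients of the operator form a Carleson sequence for all the weights at once.

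\section{Proofs of Theorem~\ref{thm:1} and Theorem~\ref{thm:2}}\label{sec:strong}

This section and the next contain the upper bounds. Sharpness and the necessity of \eqref{eq:ones} are proved in Section~\ref{sec:ex}. Implicit constants never depend on the weights, the functions or the families of cubes.

Put $1/p_0=1-1/q$, a number which need not be positive. Then
\begin{equation}\label{eq:id}
 \theta(N)=m-\eta,\qquad |J|-\eta-\theta(J)=1-\sum_{i\in N\setminus J}\frac1{p_i}.
\end{equation}
Consequently, for $0\le\tau<\infty$,
\begin{equation}\label{eq:equiv}
 \rho(J)\le1+\tau\iff\tau\theta(J)+\sum_{i\in N\setminus J}\frac1{p_i}\ge1 .
\end{equation}
Taking $J=N\setminus\{j\}$ in \eqref{eq:id}, we see that $\gM>1$ and
\begin{equation}\label{eq:rhoj}
 \gW\ge\rho_j:=\rho(N\setminus\{j\})=1+\frac{\theta_j}{\theta(N\setminus\{j\})}\ge1,\qquad1\le j\le m .
\end{equation}

A subfamily $\cS$ of a dyadic grid is \emph{sparse} if there are pairwise disjoint sets $E(Q)\subseteq Q$, $Q\in\cS$, with $|E(Q)|\ge c|Q|$. Here $c>0$ depends only on $m$ and $n$. For $f_i\ge0$ write
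\[
 \lambda_Q=|Q|^{\eta-m}\prod_{i=1}^m\int_Qf_i .
\]
The following reduction is essentially in \cite[Section 2]{LMS}. We recall the argument to show that it covers every $\alpha$.

\begin{Proposition}\label{prop:sparse}
Let $0<\alpha<mn$ and let $f_i\ge0$ be bounded and compactly supported. There are sparse families $\cS_t$, $\cS_t'$, $1\le t\le2^n$, such that
\[
 \cM_\alpha(\vec f)\lesssim\sum_t\sup_{Q\in\cS_t'}\lambda_Q\chi_Q,\qquad
 \cI_\alpha(\vec f)\lesssim\sum_t\sum_{Q\in\cS_t}\lambda_Q\chi_Q .
\]
\end{Proposition}

\begin{proof}
There are $2^n$ dyadic grids $\mathscr D_t$ such that every cube lies in a cube of one of them with at most six times its side length \cite{HP}. Hence $\cM_\alpha(\vec f)\lesssim\sum_t\sup_{Q\in\mathscr D_t}\lambda_Q\chi_Q$. Splitting the kernel into dyadic scales also gives $\cI_\alpha(\vec f)\lesssim\sum_t\sum_{Q\in\mathscr D_t}\lambda_Q\chi_Q$.

Fix a grid, $\beta\in\{0,\eta\}$ and $C_0=2^{m(n+1)}$. Call $P$ a cube of level $k\in\bbZ$ if it is maximal with $|P|^{\beta-m}\prod_i\int_Pf_i>C_0^k$. This quantity is then at most $2^{mn}C_0^k$. By H\"older's inequality, the cubes $P_l\subset P$ of level $k+1$ satisfy
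\[
 \sum_l|P_l|\le\Big(C_0^{-k-1}|P|^\beta\prod_i\int_Pf_i\Big)^{1/m}\le\frac{|P|}2 .
\]
So the cubes of all levels form a sparse family, and $\beta=\eta$ gives the first estimate. Now take $\beta=0$. A cube $Q$ with $C_0^k<|Q|^{-\eta}\lambda_Q\le C_0^{k+1}$ lies in some $P$ of level $k$, and $\lambda_Q\le C_0(|Q|/|P|)^\eta\lambda_P$. Since $\sum_{Q\subseteq P}(|Q|/|P|)^\eta\chi_Q\lesssim\chi_P$, the second estimate follows.
\end{proof}

By monotone convergence, it is enough to consider a fixed \emph{finite} sparse family $\cS$ and functions $f_i\ge0$ with $\|f_iw_i\|_{L^{p_i}}=1$. We discard the cubes with $\lambda_Q=0$. The notation and the three lemmas which follow are also valid for $\alpha=0$. Set
\[
 K=[\vec w]_{A_{\vec P,q}}^{1/q},\qquad
 K_Q=|Q|^{\eta-m}u(Q)^{1/q}\prod_{i=1}^m\|w_i^{-1}\|_{L^{p_i'}(Q)}\le K .
\]
For $1\le i\le m$, define a measure $\mu_i$ and a function $h_i$ on $\cS$ by
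\[
\begin{aligned}
 d\mu_i&=w_i^{-p_i'}dx,&\quad h_i(Q)&=\max_{R\in\cS,\,R\supseteq Q}\frac1{\mu_i(R)}\int_Rf_i\,dx&\quad&\text{if }p_i>1,\\
 d\mu_i&=f_i\,dx,& h_i(Q)&=\essinf_Qw_i&&\text{if }p_i=1 .
\end{aligned}
\]
In both cases $h_i$ is \emph{monotone}, meaning that $h_i(Q)\ge h_i(R)$ for $Q\subseteq R$. Moreover, $H_i=\max_{Q\in\cS}h_i(Q)\chi_Q$ satisfies
\begin{equation}\label{eq:H}
 \|H_i\|_{L^{p_i}(\mu_i)}\lesssim1 .
\end{equation}
For $p_i>1$ this is the dyadic maximal theorem for the measure $\mu_i$, applied to $f_iw_i^{p_i'}$. For $p_i=1$ it holds because $H_i\le w_i$ a.e.

Let $a_i(Q)=h_i(Q)\mu_i(Q)^{1/p_i}$. Then $\int_Qf_i\le a_i(Q)\|w_i^{-1}\|_{L^{p_i'}(Q)}$, with equality if $p_i=1$. Therefore
\begin{equation}\label{eq:basic}
 \lambda_Qu(Q)^{1/q}\le K_Q\prod_{i=1}^ma_i(Q),\quad\text{with equality if }\vec P=(1,\dots,1).
\end{equation}
Finally, let $d\mu_0=u\,dx$ and
\[
 \delta_i(Q)=\frac{\mu_i(E(Q))}{\mu_i(Q)}\in[0,1],\qquad i\in N .
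\]
We often suppress the argument $Q$. A factor with exponent zero equals $1$, and $\ell^{1/0}=\ell^\infty$.

\begin{Lemma}\label{lm:basic}
The following hold, where $1\le i\le m$.
\begin{enumerate}
\item[(a)] $K_Q\ge1$ and $K_Q\prod_{j=0}^m\delta_j(Q)^{\theta_j}\gtrsim1$.
\item[(b)] $\|\delta_i^sa_i\|_{\ell^{1/s}(\cS)}\lesssim1$ for $0\le s\le1/p_i$.
\item[(c)] If $c_Q\ge0$ and $\sum_Qc_Q\chi_Q\le3$, then $\|c_Q^{1/p_i}a_i(Q)\|_{\ell^{p_i}(\cS)}\lesssim1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $u^{1/q}\prod_iw_i^{-1}=1$ and $\theta(N)=m-\eta$, H\"older's inequality gives
\[
 |E|^{m-\eta}\le u(E)^{1/q}\prod_{i=1}^m\|w_i^{-1}\|_{L^{p_i'}(E)} .
\]
The choices $E=Q$ and $E=E(Q)$ prove (a). By \eqref{eq:H} we have $a_i\lesssim1$, which proves (b) and (c) if $p_i=\infty$. If $p_i<\infty$, then
\[
 \sum_Q\delta_ia_i^{p_i}=\sum_Qh_i(Q)^{p_i}\mu_i(E(Q))\le\int H_i^{p_i}d\mu_i\lesssim1 .
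\]
Together with $a_i\lesssim1$, this gives (b). Likewise, $\sum_Qc_Qa_i^{p_i}\le\int H_i^{p_i}\sum_Qc_Q\chi_Q\,d\mu_i\lesssim1$.
\end{proof}

For $\kappa=1,2,4,\dots$ with $\kappa\le K$, put
\[
 \cS(\kappa)=\{Q\in\cS:\kappa\le K_Q<2\kappa\}.
\]
These families partition $\cS$.

\begin{Lemma}\label{lm:holder}
Let $V\subseteq\{1,\dots,m\}$, $\tau\ge0$ and $0\le b\le\sum_{i\in V}\min\{1/p_i,\tau\theta_i\}$. For every nonempty $\cQ\subseteq\cS$,
\[
 \Big\|\prod_{i\in V}a_i\Big\|_{\ell^{1/b}(\cQ)}\lesssim\max_{Q\in\cQ}K_Q^\tau .
\]
\end{Lemma}

\begin{proof}
Let $s_i=\min\{1/p_i,\tau\theta_i\}$. Since $\delta_j\le1$ for all $j$, Lemma~\ref{lm:basic}(a) yields $1\lesssim K_Q^\tau\prod_{i\in V}\delta_i^{s_i}$. Thus $\prod_{i\in V}a_i\lesssim K_Q^\tau\prod_{i\in V}\delta_i^{s_i}a_i$. By Lemma~\ref{lm:basic}(b) and H\"older's inequality, the last product is bounded in $\ell^{1/\sum s_i}$, and hence in $\ell^{1/b}$.
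\end{proof}

Let $h_0\ge0$ be any monotone function on $\cS$, and let $\cQ\subseteq\cS$. For $i\in N$, the family $\cF_i(\cQ)$ of principal cubes is constructed as follows. It contains the maximal cubes of $\cQ$. Together with a cube $F$, it contains the maximal cubes $Q\in\cQ$ such that $Q\subsetneq F$ and $h_i(Q)>2h_i(F)$. The values of $h_i$ grow geometrically along any chain of principal cubes, so
\begin{equation}\label{eq:principal}
 \sum_{F\in\cF_i(\cQ)}a_i(F)^{p_i}\le2\int H_i^{p_i}d\mu_i\lesssim1\qquad(1\le i\le m,\ p_i<\infty).
\end{equation}
In contrast with Lemma~\ref{lm:basic}(b), no factor $\delta_i$ appears here. The next lemma allows us to pass to principal cubes.

\begin{Lemma}\label{lm:select}
Let $\cQ\subseteq\cS(\kappa)$, and let $r,e_0,\dots,e_m>0$ with $\sum_ie_i\ge1$. Put $A(Q)=\prod_{i=0}^mh_i(Q)^r\mu_i(Q)^{e_i}$. Then
\[
 \sum_{Q\in\cQ}A(Q)\lesssim\sum_{j=0}^m\sum_{F\in\cF_j(\cQ)}A(F).
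\]
If $h_0\equiv1$, the term $j=0$ can be omitted.
\end{Lemma}

\begin{proof}
For $Q\in\cQ$, let $\pi(Q)$ be the smallest cube of $\bigcup_j\cF_j(\cQ)$ containing $Q$. Fix $R$ in this union and suppose that $\pi(Q)=R$. The smallest $F\in\cF_i(\cQ)$ containing $Q$ also contains $R$. Hence
\begin{equation}\label{eq:hQR}
 h_i(Q)\le2h_i(F)\le2h_i(R),\qquad i\in N .
\end{equation}
Write $x_i=\mu_i(Q)/\mu_i(R)$ and $y=|Q|/|R|$. By \eqref{eq:hQR}, it suffices to prove that
\begin{equation}\label{eq:corona}
 \sum_{Q:\,\pi(Q)=R}\ \prod_{i=0}^mx_i^{e_i}\lesssim1 .
\end{equation}
As $x_i\le1$, we may assume that $\sum_ie_i=1$. The definition of $K_Q$ and \eqref{eq:hQR} give
\[
 \prod_{i=0}^mx_i^{\theta_i}=y^{m-\eta}\,\frac{K_Q}{K_R}\prod_{i\ge1:\,p_i=1}\frac{h_i(Q)}{h_i(R)}\le2^{m+1}y^{m-\eta}.
\]
Choose $s>0$ so small that all $\beta_i=e_i-s\theta_i$ are positive. Then $\beta=\sum_i\beta_i=1-s(m-\eta)$ belongs to $(0,1)$. Let $\nu=\sum_i\mu_i|_R/\mu_i(R)$, a measure of mass $m+1$. We obtain
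\[
 \prod_ix_i^{e_i}\lesssim y^{1-\beta}\prod_ix_i^{\beta_i}\le|R|^{\beta-1}|Q|\Big(\frac{\nu(Q)}{|Q|}\Big)^\beta .
\]
By sparseness, the sum in \eqref{eq:corona} is at most a constant times $|R|^{\beta-1}\int_R(M\nu)^\beta dx$, where $M$ is the dyadic maximal operator. This is bounded by the weak $(1,1)$ estimate for $M$ and Kolmogorov's inequality.

If $h_0\equiv1$, then $\cF_0(\cQ)$ consists of the maximal cubes of $\cQ$ and is contained in $\cF_1(\cQ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\tau=\gM-1$ and $J=\{i\ge1:\tau\theta_i<1/p_i\}$. Since $\rho(J)\le1+\tau$, \eqref{eq:equiv} gives
\[
 \sum_{i=1}^m\min\Big\{\frac1{p_i},\tau\theta_i\Big\}=\tau\theta(J)+\sum_{i\in N\setminus J}\frac1{p_i}-\frac1{p_0}\ge\frac1q .
\]
From \eqref{eq:basic} and Lemma~\ref{lm:holder} we get
\begin{equation}\label{eq:lq}
 \Big(\sum_{Q\in\cS}\lambda_Q^qu(Q)\Big)^{1/q}\le K\Big\|\prod_{i=1}^ma_i\Big\|_{\ell^q(\cS)}\lesssim K^{\gM}.
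\end{equation}
The left side dominates $\|\sup_{Q\in\cS}\lambda_Q\chi_Q\|_{L^q(u)}$, and Proposition~\ref{prop:sparse} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
If $q\le1$, the left side of \eqref{eq:lq} also dominates $\|\sum_{Q\in\cS}\lambda_Q\chi_Q\|_{L^q(u)}$, and $\gM\le\gI$.

Let $q>1$, so that $p_0=q'\in(1,\infty)$. Put $w_0=u^{-1/q}$ and take $f_0\ge0$ with $\|f_0w_0\|_{L^{p_0}}=1$. Since $w_0^{-p_0'}=u$, we can define $h_0$ and $a_0$ exactly as for the other indices. Lemmas~\ref{lm:basic} and \ref{lm:holder} and estimate \eqref{eq:principal} then hold with the index $0$ included, by the same proofs. We have
\[
 \int f_0\sum_{Q\in\cS}\lambda_Q\chi_Q\,dx\le\sum_\kappa2\kappa\sum_{Q\in\cS(\kappa)}\prod_{i=0}^ma_i(Q).
\]
Let $\tau=\gI-1$. By duality and summation of a geometric series, it suffices to show that the inner sum is $O(\kappa^\tau)$.

Fix $j\in N$. The set $J=\{i\in N\setminus\{j\}:\tau\theta_i<1/p_i\}$ is a proper subset of $N$. Hence, by \eqref{eq:equiv},
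\[
 \sum_{i\in N\setminus\{j\}}\min\Big\{\frac1{p_i},\tau\theta_i\Big\}=\tau\theta(J)+\sum_{i\in N\setminus J}\frac1{p_i}-\frac1{p_j}\ge\frac1{p_j'} .
\]
Lemma~\ref{lm:holder} now shows that
\begin{equation}\label{eq:allbutone}
 \Big\|\prod_{i\in N\setminus\{j\}}a_i\Big\|_{\ell^{p_j'}(\cS(\kappa))}\lesssim\kappa^\tau,\qquad j\in N .
\end{equation}
If some $p_j=\infty$, this finishes the proof, because $a_j\lesssim1$. Otherwise, apply Lemma~\ref{lm:select} with $r=1$ and $e_i=1/p_i$; the sum of the $e_i$ is $1+\eta$. Writing $\cF_j=\cF_j(\cS(\kappa))$, we conclude from \eqref{eq:principal} and \eqref{eq:allbutone} that
\[
 \sum_{Q\in\cS(\kappa)}\prod_{i=0}^ma_i\lesssim\sum_{j=0}^m\|a_j\|_{\ell^{p_j}(\cF_j)}\Big\|\prod_{i\in N\setminus\{j\}}a_i\Big\|_{\ell^{p_j'}(\cF_j)}\lesssim\kappa^\tau .\qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{thm:3} and Theorem~\ref{thm:4}}\label{sec:weak}

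We keep the notation and normalizations of Section~\ref{sec:strong}, now with $h_0\equiv1$. Unless indicated otherwise, products run over $1\le i\le m$. Let
\[
 \psi(\kappa)=\begin{cases}1+\log\kappa&\text{if }\alpha=0\text{ and }\vec P=(1,\dots,1),\\ \kappa^{\gW-1}&\text{otherwise.}\end{cases}
\]
By \eqref{eq:rhoj}, $\psi$ is nondecreasing and at least $1$ on $[1,\infty)$.

\begin{Proposition}\label{prop:weak}
Let $0\le\alpha<mn$ and assume \eqref{eq:range}. Then
\[
 \Big\|\sum_{Q\in\cS}\lambda_Q\chi_Q\Big\|_{L^{q,\infty}(u)}\lesssim K\psi(K).
\]
\end{Proposition}

\begin{proof}
Let $G_\kappa=\sum_{Q\in\cS(\kappa)}\lambda_Q\chi_Q$. It suffices to prove that
\begin{equation}\label{eq:W}
 W:=\|G_\kappa\|_{L^{q,\infty}(u)}\lesssim\kappa\psi(\kappa).
\end{equation}
Indeed, since $\sum_{\kappa\le K}(\kappa/K)^{1/2}<4$, this implies
\[
 u\Big\{\sum_\kappa G_\kappa>t\Big\}\le\sum_\kappa u\Big\{G_\kappa>\frac t4\Big(\frac\kappa K\Big)^{1/2}\Big\}\lesssim\Big(\frac{K\psi(K)}t\Big)^q .
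\]

\emph{Step 1: localization.}
Fix $\kappa$ with $\cS(\kappa)\neq\varnothing$. Then $0<W<\infty$. Choose $t>0$ with $3t\,u\{G_\kappa>3t\}^{1/q}\ge W/2$, and put $U=(W/t)^q$. Thus
\[
 u\{G_\kappa>3t\}\ge6^{-q}U,\qquad u\{G_\kappa>t\}\le U .
\]
For $Q\in\cS(\kappa)$ and $\mathcal P\subseteq\cS(\kappa)$, write
\[
 z_Q=\frac{\lambda_Q}t,\qquad Z_Q=\sum_{R\in\cS(\kappa),\,R\supseteq Q}z_R,\qquad X(\mathcal P)=\sum_{Q\in\mathcal P}z_Qu(Q).
\]
Let $\Omega$ be the union of the cubes with $z_Q>1$. The maximal ones among them are disjoint. Summing over these, and using \eqref{eq:basic}, Lemma~\ref{lm:basic}(c), H\"older's inequality and $q\ge p$, we get
\[
 u(\Omega)\le(2\kappa/t)^q\sum_Q\prod_ia_i(Q)^q\lesssim(\kappa/t)^q .
\]

Let $\cQ'=\{Q\in\cS(\kappa):z_Q\le1,\ 1<Z_Q\le3\}$. These cubes are contained in $\{G_\kappa>t\}$, and
\begin{equation}\label{eq:overlap}
 \chi_{\{G_\kappa>3t\}\setminus\Omega}\le\sum_{Q\in\cQ'}z_Q\chi_Q\le3 .
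\end{equation}
The second inequality follows by looking at the smallest cube of $\cQ'$ containing a given point. For the first, take $x\in\{G_\kappa>3t\}\setminus\Omega$. Along the decreasing chain of cubes containing $x$, the partial sums $Z_Q$ rise from $0$ to more than $3$ in steps of size at most $1$. The steps which end in $(1,3]$ therefore have total length at least $1$.

Integrating \eqref{eq:overlap} gives $6^{-q}U\le u(\Omega)+X(\cQ')$. Put $c_0=6^{-q}/2$. The cubes of $\cQ'$ with $z_Q\le c_0\delta_0(Q)$ contribute at most $c_0\sum_{Q\in\cQ'}u(E(Q))\le c_0U$ to $X(\cQ')$. Hence
\begin{equation}\label{eq:U}
 U\lesssim(\kappa/t)^q+X(\cQ),\qquad\text{where }\cQ=\{Q\in\cQ':z_Q>c_0\delta_0(Q)\}.
\end{equation}
Set $L=\kappa U^\eta/t$. We shall show that
\begin{equation}\label{eq:claim}
 X(\cQ)^{1/p}\lesssim L\psi(\kappa).
\end{equation}
This implies \eqref{eq:W}. In fact, if the first term in \eqref{eq:U} is the larger one, then $W\lesssim\kappa$. Otherwise $W=tU^{1/p-\eta}\lesssim\kappa\psi(\kappa)$ by \eqref{eq:claim}.

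\emph{Step 2: improved packing.}
On $\cQ$ we have $u(Q)\le U$, and \eqref{eq:basic} reads
\begin{equation}\label{eq:zu}
 z_Qu(Q)^{1/p}\le2L\Big(\frac{u(Q)}U\Big)^\eta\prod_ia_i\le2L\prod_ia_i .
\end{equation}
For $1\le i\le m$, define $d_i=\max\{\delta_i,z_Q\}\in[z_Q,1]$ and $b_i=d_i^{1/p_i}a_i$. Parts (b) and (c) of Lemma~\ref{lm:basic}, together with \eqref{eq:overlap}, give
\begin{equation}\label{eq:b}
 \|b_i\|_{\ell^{p_i}(\cQ)}\lesssim1 .
\end{equation}
Since $\delta_0\lesssim z_Q$ on $\cQ$, part (a) gives
\begin{equation}\label{eq:budget}
 \kappa z_Q^{\theta_0}\prod_id_i^{\theta_i}\gtrsim1 .
\end{equation}

Let $s\ge0$, $V\subseteq\{1,\dots,m\}$ and $J=\{0\}\cup\{i\in V:p_i'>1+s\}$. The condition $p_i'>1+s$ is equivalent to $s\theta_i-1/p_i<0$. We use $d_i\ge z_Q$ for these indices and $d_i\le1$ for the others. By \eqref{eq:budget} and \eqref{eq:id},
\begin{equation}\label{eq:key}
\begin{aligned}
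 z_Q^{1/p-1}\prod_{i\in V}d_i^{-1/p_i}
 &\lesssim\kappa^sz_Q^{1/p-1+s\theta_0}\prod_{i\in V}d_i^{s\theta_i-1/p_i}\\
 &\le\kappa^sz_Q^{s\theta(J)-1+\sum_{i\in N\setminus J}1/p_i}
 =\kappa^sz_Q^{(1+s-\rho(J))\theta(J)} .
\end{aligned}
\end{equation}

\emph{Step 3: proof of \eqref{eq:claim}.} We distinguish three cases.

(i) \emph{$p_j'\le\gW$ for some $j\ge1$.}
Apply \eqref{eq:key} with $V=\{1,\dots,m\}$ and $s=\gW-1$. Then $0\in J$ and $j\notin J$, so $\rho(J)\le1+s$, and the last power of $z_Q$ is at most $1$. By \eqref{eq:zu},
\[
 (z_Qu(Q))^{1/p}\lesssim Lz_Q^{1/p-1}\prod_id_i^{-1/p_i}\prod_ib_i\lesssim L\kappa^{\gW-1}\prod_ib_i .
\]
Taking the $\ell^p(\cQ)$ norm and using \eqref{eq:b}, we get \eqref{eq:claim}.

(ii) \emph{$p_j'>\gW$ for all $j\ge1$, and either $\vec P\ne(1,\dots,1)$ or $\alpha=0$.}
Now all $p_j$ are finite. For $k\ge0$ let
\[
 \cQ_k=\{Q\in\cQ:2^{-k-1}<z_Q\le2^{-k}\},\qquad\cF_{j,k}=\cF_j(\cQ_k).
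\]
By \eqref{eq:zu}, $u(Q)\lesssim(2^kL)^{p/2}u(Q)^{1/2}\prod_ia_i^{p/2}$ on $\cQ_k$. Apply Lemma~\ref{lm:select} with $r=p/2$, $e_0=1/2$ and $e_i=p/(2p_i)$, and then the Cauchy--Schwarz inequality:
\[
 \sum_{\cQ_k}u(Q)\lesssim(2^kL)^{p/2}\Big(\sum_{\cQ_k}u(Q)\Big)^{1/2}\sum_{j=1}^m\Big(\sum_{\cF_{j,k}}\prod_ia_i^p\Big)^{1/2}.
\]
Cancelling the common factor, squaring and multiplying by $2^{-k}$, we find
\[
 X(\cQ_k)\lesssim L^p\sum_{j=1}^m\sum_{\cF_{j,k}}\Big(\Phi_ja_j\prod_{i\ne j}b_i\Big)^p,\qquad
 \Phi_j=z_Q^{1/p-1}\prod_{i\ne j}d_i^{-1/p_i}.
\]
The families $\cQ_k$ are disjoint. We sum in $k$, use H\"older's inequality and \eqref{eq:b}, and apply \eqref{eq:principal} to each $\cF_{j,k}$. The result is
\begin{equation}\label{eq:Y}
 X(\cQ)^{1/p}\lesssim L\max_{1\le j\le m}Y_j,\qquad
 Y_j=\Big(\sum_{k:\,\cQ_k\ne\varnothing}\max_{\cQ_k}\Phi_j^{p_j}\Big)^{1/p_j}.
\end{equation}

Choose $s_1$ with $\gW<1+s_1<\min_{i\ge1}p_i'$. We use \eqref{eq:key} with $V=\{1,\dots,m\}\setminus\{j\}$, once for $s=0$ and once for $s=s_1$. In both cases $J=N\setminus\{j\}$. With $y_k=\kappa2^{-k\theta(J)}$ we obtain
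\[
 \Phi_j\lesssim\kappa^{\rho_j-1}\min\{y_k^{1-\rho_j},\,y_k^{1+s_1-\rho_j}\}\quad\text{on }\cQ_k .
\]
If $p_j>1$, then $1<\rho_j\le\gW<1+s_1$ by \eqref{eq:rhoj}. The two exponents have opposite signs and $(y_k)$ is a geometric sequence, so $Y_j\lesssim\kappa^{\rho_j-1}\le\kappa^{\gW-1}$.

If $p_j=1$, then $\rho_j=1$ and $\Phi_j\lesssim1$. By \eqref{eq:budget} we have $z_Q\gtrsim\kappa^{-q}$, so only $O(1+\log\kappa)$ of the families $\cQ_k$ are nonempty. Hence $Y_j\lesssim1+\log\kappa$. This is $O(\psi(\kappa))$, because $\gW>1$ whenever $\vec P\ne(1,\dots,1)$. Thus \eqref{eq:claim} follows from \eqref{eq:Y}.

(iii) \emph{$\vec P=(1,\dots,1)$ and $\alpha>0$.}
Here $p=1/m$. For $l\ge0$ let
\[
 \cQ^l=\{Q\in\cQ:2^{-l-1}U<u(Q)\le2^{-l}U\}.
\]
Equality holds in \eqref{eq:basic}, and therefore
\[
 z_Qu(Q)\simeq\frac{\kappa}{t(2^{-l}U)^{1/q}}\,u(Q)\prod_ia_i\quad\text{on }\cQ^l .
\]
Lemma~\ref{lm:select}, with $r=e_0=\dots=e_m=1$, gives $X(\cQ^l)\lesssim\sum_{j=1}^mX(\cF_j(\cQ^l))$. By the first inequality in \eqref{eq:zu} and $z_Qa_i\le b_i$,
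\[
 (z_Qu(Q))^m\lesssim2^{-l\eta}L\,a_j\prod_{i\ne j}b_i\quad\text{on }\cQ^l .
\]
H\"older's inequality, \eqref{eq:principal} and \eqref{eq:b} yield $X(\cF_j(\cQ^l))\lesssim(2^{-l\eta}L)^{1/m}$. Since $\eta>0$, we can sum in $l$ and obtain $X(\cQ)^m\lesssim L$. This proves \eqref{eq:claim} in the last case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Combine Propositions~\ref{prop:sparse} and \ref{prop:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
By the sparse domination theorem of \cite{CR,LN}, for bounded, compactly supported $f_i$ there are at most $3^n$ sparse families $\cS_t$ such that
\[
 |T(\vec f)|\le C_T\sum_t\sum_{Q\in\cS_t}\Big(\prod_{i=1}^m\frac1{|Q|}\int_Q|f_i|\Big)\chi_Q\quad\text{a.e.}
\]
Apply Proposition~\ref{prop:weak} with $\alpha=0$ to finite subfamilies and pass to the limit. If $\vec P=(1,\dots,1)$, then $\gW=1$ by \eqref{eq:id} and \eqref{eq:rhoj}.
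\end{proof}

\section{Examples}\label{sec:ex}

Each nonempty proper subset $J$ of $N$ produces an example. The construction extends the power weight examples of \cite{LMS,MXL}, which correspond to singletons and to $J=N\setminus\{0\}$. For $0<\ep<1/2$, let $w_i(x)=|x|^{c_i}$, $i\in N$, where
\[
 c_i=(n-\ep)\theta_i\quad(i\in J),\qquad c_i=-\frac{(n-\ep)\theta(J)}{|N\setminus J|}\quad(i\notin J).
\]
Then $\sum_{i\in N}c_i=0$, so $u=w_0^{-q}$ and
\[
 K_Q=\prod_{i\in N}|Q|^{-\theta_i}\|w_i^{-1}\|_{L^{1/\theta_i}(Q)} .
\]
Let $r=\sup_{x\in Q}|x|$. For $i\notin J$ the $i$th factor is at most $r^{-c_i}$, since $c_i\le0$. For $i\in J$ it equals
\[
 \Big(\frac1{|Q|}\int_Q|x|^{\ep-n}dx\Big)^{\theta_i}\lesssim\ep^{-\theta_i}r^{-c_i}.
\]
For $Q=[-1,1]^n$ these bounds are attained up to constants. Therefore
\begin{equation}\label{eq:exK}
 K=[\vec w]_{A_{\vec P,q}}^{1/q}\simeq\ep^{-\theta(J)} .
\end{equation}

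Let $\Gamma=\{y\in\bbR^n:y^1\ge|y|/2\}$, where $y^1$ is the first coordinate, and put
\[
 f_i(y)=|y|^{(\ep-n)/p_i-c_i}\chi_{\Gamma\cap B(0,1)}(y),\qquad1\le i\le m .
\]
Then $\prod_i\|f_iw_i\|_{L^{p_i}}\simeq\ep^{-1/p}$. On its support $f_i(y)=|y|^{g_i-n}$, where $g_i=\ep$ for $i\in J$ and $\ep\le g_i\lesssim1$ for $i\notin J$. Hence, for $0<r\le1$,
\begin{equation}\label{eq:Lambda}
 \Lambda(r):=r^{\alpha-mn}\prod_{i=1}^m\int_{B(0,r)}f_i\gtrsim\ep^{-|J\setminus\{0\}|}\,r^{\ep/p-n/q+c_0}.
\end{equation}

Suppose first that $0\notin J$. Since $\cI_\alpha(\vec f)(x)\gtrsim\cM_\alpha(\vec f)(x)\gtrsim\Lambda(|x|)$, we have
\begin{equation}\label{eq:ex1}
\begin{aligned}
 \|\cI_\alpha(\vec f)\|_{L^q(u)}\gtrsim\|\cM_\alpha(\vec f)\|_{L^q(u)}
 &\gtrsim\ep^{-|J|}\Big(\int_{B(0,1)}|x|^{\ep q/p-n}dx\Big)^{1/q}\\
 &\simeq\ep^{-|J|-1/q}.
\end{aligned}
\end{equation}

Suppose next that $0\in J$. Now $u=|x|^{\ep-n}$, and \eqref{eq:Lambda} becomes $\Lambda(r)\gtrsim\ep^{1-|J|}r^{\ep\eta}$. With $D=\max\{|x|,|y_1|,\dots,|y_m|\}$, the kernel of $\cI_\alpha$ is at least a constant times $D^{\alpha-mn}\simeq\int_D^\infty r^{\alpha-mn}\,dr/r$. By Fubini's theorem,
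\[
 \cI_\alpha(\vec f)(x)\gtrsim\int_{e^{-1/\ep}}^1\Lambda(r)\,\frac{dr}r\gtrsim\ep^{-|J|}
 \quad\text{on }E=(-\Gamma)\cap B(0,e^{-1/\ep}).
\]
As $u(E)\simeq1/\ep$, it follows that
\begin{equation}\label{eq:ex2}
 \|\cI_\alpha(\vec f)\|_{L^q(u)}\ge\|\cI_\alpha(\vec f)\|_{L^{q,\infty}(u)}\gtrsim\ep^{-|J|-1/q}.
\end{equation}
For $\alpha=0$ we use the first multilinear Riesz transform $\mathcal R$, whose kernel is
\[
 \frac{\sum_{i=1}^m(x^1-y_i^1)}{\big(\sum_{i=1}^m|x-y_i|^2\big)^{(mn+1)/2}} .
\]
For $0\ne x\in-\Gamma$ and $y_i\in\Gamma$, this kernel is negative and its modulus is at least a constant times $D^{-mn}$. So \eqref{eq:ex2} holds for $\mathcal R$ as well. By monotone convergence on $E$, we may replace $f_i$ here by the bounded function $\min\{f_i,k\}$ with $k$ large. The other Riesz transforms are treated by permuting the coordinates.

Dividing \eqref{eq:ex1} or \eqref{eq:ex2} by $\ep^{-1/p}$, we see that the relevant operator norm is at least a constant times $\ep^{-(|J|-\eta)}$. If $\theta(J)>0$, then by \eqref{eq:exK} this is comparable to $[\vec w]_{A_{\vec P,q}}^{\rho(J)/q}$, and $[\vec w]_{A_{\vec P,q}}\to\infty$ as $\ep\to0$. A set $J$ attaining a finite maximum $\gM$, $\gI$ or $\gW$ has $\theta(J)>0$, because these numbers are at least $1$. This proves all the sharpness assertions.

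If \eqref{eq:ones} fails, take $J=\{i\ge1:p_i=1\}$. Then all the weights equal $1$, while $\ep^{-(|J|-\eta)}\to\infty$. Thus \eqref{eq:ones} is necessary in Theorems~\ref{thm:1} and \ref{thm:2}.

\begin{Remark}\label{rem:conflict}
The arXiv preprints \cite{Zh} and \cite[second part of Theorem A]{NSS} state weak type bounds for Calder\'on--Zygmund operators in which the power of $[\vec w]_{A_{\vec P,p}}$ is less than $1$ for some $\vec P$. For $m=2$ and $p_1=p_2=2p>4$, the stated power is $2/p$. This is incompatible with the example $J=\{0\}$, which can be checked directly. Take $n=1$, $u=|x|^{\ep-1}$, $w_1=w_2=u^{1/(2p)}$ and $f_1=f_2=\chi_{(0,1)}$. Then $[\vec w]_{A_{\vec P,p}}\simeq1/\ep$ and $\prod_i\|f_iw_i\|_{L^{2p}}=\ep^{-1/p}$. On the other hand, $|\mathcal R(\vec f)(x)|\gtrsim\log(1/|x|)\ge1/\ep$ on $(-e^{-1/\ep},0)$, an interval of $u$-measure $1/(e\ep)$. So the power is at least $1$. This does not affect the bound with power $1+1/p$ quoted in the introduction.
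\end{Remark}

\end{document}
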